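\documentclass[11pt, oneside]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\DeclareMathOperator{\ex}{ex}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proofc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\begin{document}

\title{Total coloring multigraphs with multiplicity at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Total Coloring Conjecture of Behzad and Vizing, $\chi_T(G)\le \Delta(G)+\mu(G)+1$, for every multigraph $G$ with multiplicity $\mu(G)\ge 3$. No assumption is made on the order or the degrees of $G$. Towards a conjecture of Goldberg, we also show that $\chi_T(G)=\chi'(G)$ whenever $\chi'(G)\ge \Delta(G)+2\sqrt{3\mu(G)}$.
\end{abstract}

\section{Introduction}

In a \emph{total coloring} of a multigraph $G$, every vertex and every edge gets a color, and any two of these elements that are adjacent or incident get different colors. The least number of colors in a total coloring is the \emph{total chromatic number} $\chi_T(G)$. Multigraphs in this paper are finite and loopless. We write $\Delta(G)$ for the maximum degree, $\chi'(G)$ for the chromatic index, and $\mu(G)$ for the \emph{multiplicity}, which is the largest number of edges joining two vertices. When bounding $\chi_T(G)$ we always assume that $G$ has an edge.

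Vizing's Theorem \cite{Vizing64} says that $\chi'(G)\le\Delta(G)+\mu(G)$. The \emph{Total Coloring Conjecture} of Behzad \cite{Behzad} and Vizing \cite{Vizing68}, in its form for multigraphs (see \cite{CCJ}), predicts that one more color suffices to color the vertices too:
$$\chi_T(G)\le \Delta(G)+\mu(G)+1.$$

Most work on the conjecture concerns $\mu(G)=1$. For simple graphs of large maximum degree, Molloy and Reed \cite{MR} proved that $\chi_T(G)\le\Delta(G)+10^{26}$. The exact bound is known for dense simple graphs on $n$ vertices. Hilton and Hind \cite{HH} proved it when $\Delta(G)\ge\frac34 n$. For large $n$, Henderschedt, McDonald and Shan \cite{HMS} proved it when the minimum degree is at least $\frac12(1+\varepsilon)n$, and Chen, Folz and Shan \cite{CFS} recently proved it when $\Delta(G)\ge\frac12(n-1)$. Other general bounds include Hind's $\chi_T(G)\le\chi'(G)+2\lceil\sqrt{\chi(G)}\,\rceil$ \cite{Hind}, and Kostochka's $\chi_T(G)\le\lfloor\frac32\Delta(G)\rfloor$ for multigraphs with $\Delta(G)\ge4$, whose proof was completed in \cite{Kostochka}. Here we settle the conjecture for every multiplicity other than $1$ and $2$.

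\begin{theorem}\label{main}
If $G$ is a multigraph with $\mu(G)\ge3$, then $\chi_T(G)\le\Delta(G)+\mu(G)+1$. If $\mu(G)\ge5$, then $\chi_T(G)\le\Delta(G)+\mu(G)$.
\end{theorem}

The second bound is best possible for every $\mu\ge5$, since a triangle with each edge repeated $\mu$ times needs $\Delta+\mu$ colors for its edges alone. Theorem \ref{main} comes from the following stronger statement.

\begin{theorem}\label{general}
For every multigraph $G$ and every integer $d\ge1$,
$$\chi_T(G)\le\max\left\{\chi'(G),\ \Delta(G)+3d+\left\lceil\frac{\mu(G)}{d+2}\right\rceil\right\}.$$
\end{theorem}

To get Theorem \ref{main}, take $d=1$ and use Vizing's Theorem. The quantity $3+\lceil\mu/3\rceil$ is at most $\mu+1$ for $\mu\ge3$, and at most $\mu$ for $\mu\ge5$.

Goldberg \cite{Goldberg} conjectured that $\chi_T(G)=\chi'(G)$ whenever $\chi'(G)\ge\Delta(G)+3$. Cao, Chen and Jing \cite{CCJ} obtained this equality when $\chi'(G)\ge\max\{\Delta(G)+2,|V(G)|+1\}$. Taking $d=\max\{1,\lfloor\sqrt{\mu(G)/3}\rfloor\}$ in Theorem \ref{general} gives it, for multigraphs of any order, whenever $\chi'(G)\ge\Delta(G)+2\sqrt{3\mu(G)}$.

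We do not prove the Total Coloring Conjecture for $\mu(G)\le2$. There Theorem \ref{general} uses $\Delta(G)+4$ colors, which is one too many for $\mu(G)=2$ and two too many for simple graphs.

The proof has two parts. In Section 2 we contract the dense odd subgraphs of $G$, and so reduce Theorem \ref{general} to a statement about edge-colorings in which a few colors are forbidden at each vertex. This relies on the Goldberg--Seymour Conjecture, proved by Chen, Jing and Zang \cite{CJZ}. Section 3 gives a lemma that moves one color class away from a given set of vertices, by trading edges with a sparse subgraph kept in reserve. In Section 4 we apply this lemma to each color class in turn to finish the proof.

Several ingredients have earlier sources. Contracting dense odd sets is standard in edge-coloring (see e.g.\ \cite{Seymour}), and Cao, Chen and Jing \cite{CCJ} suggested using such sets to extend total colorings. Encoding vertex colors as edges to a new vertex is a familiar device, used for instance in \cite{HMS}. Uncoloring the edges that clash with a vertex-coloring, and giving them new colors, is the plan of \cite{Hind, MR}. In our argument these edges may return to the old color classes, which is what keeps the uncolored subgraph sparse.

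\section{Reduction}

We write $[k]=\{1,\ldots,k\}$. For disjoint $X,Y\subseteq V(G)$, let $e(X)$ be the number of edges with both ends in $X$, and let $e(X,Y)$ be the number of edges between $X$ and $Y$. Let $\partial(X)$ be the set of edges with exactly one end in $X$. Given a partition $\cP$ of $V(G)$, the multigraph $G/\cP$ is obtained by deleting the edges inside the parts and then identifying each part to one vertex. Thus the edges at the vertex $X$ of $G/\cP$ are those of $\partial(X)$.

This section shows that Theorem \ref{general} follows from the next theorem.

\begin{theorem}\label{reduced}
Let $G$ be a multigraph, and let $k\ge\chi'(G)$ and $d\ge1$ be integers. For each $v\in V(G)$, let $F(v)\subseteq[k]$ be a set of at most $d$ colors. Then $G$ has an edge-coloring with colors from $[k+3d]$ in which, for every vertex $v$, no edge at $v$ has a color from $F(v)$.
\end{theorem}

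We use the Goldberg--Seymour Conjecture in the following form.

\begin{theorem}[Chen, Jing and Zang \cite{CJZ}]\label{GS}
Let $G$ be a multigraph and let $k\ge\Delta(G)+1$ be an integer. If $2e(T)\le k(|T|-1)$ for every $T\subseteq V(G)$ of odd size, then $\chi'(G)\le k$.
\end{theorem}

Our first lemma finds the sets to be contracted. We call a part of a partition \emph{large} if it has more than one vertex.

\begin{lemma}\label{partition}
Let $G$ be a multigraph with vertex set $V$, maximum degree $\Delta$ and multiplicity $\mu$. Let $\sigma\ge1$ be an integer and let $k=\Delta+\sigma$. Then $V$ has a partition $\cP$ into sets of odd size with the following properties.
\begin{enumerate}[(a)]
\item Every large part $X$ satisfies $\mu|X|>k$ and $|\partial(X)|<k-\sigma|X|$.
\item $\chi'(G/\cP)\le k$.
\item If $X$ is a part and $Y\subseteq X$ has even size, then $2e(Y)+2e(Y,V\setminus X)\le(\Delta-1)|Y|$.
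\end{enumerate}
\end{lemma}

\begin{proof}
For $X\subseteq V$ of odd size, let $\ex(X)=2e(X)-k(|X|-1)$. Note that $\ex(X)=0$ when $|X|=1$. Among all partitions of $V$ into sets of odd size, choose $\cP$ to maximize $\sum_{X\in\cP}\ex(X)$ and, subject to this, to have as many parts as possible.

(a) A large part $X$ has $\ex(X)>0$, as otherwise we could split it into singletons. Hence
$$\mu|X|(|X|-1)\ge 2e(X)>k(|X|-1),$$
so $\mu|X|>k$. Also $|\partial(X)|\le\Delta|X|-2e(X)<\Delta|X|-k(|X|-1)=k-\sigma|X|$.

(b) Singletons have degree at most $\Delta$ in $G/\cP$, so (a) gives $\Delta(G/\cP)\le k-1$. Let $\mathcal T$ be a set consisting of an odd number of parts, and suppose that it spans $t$ edges in $G/\cP$. The union $T$ of these parts has odd size, and
$$\ex(T)=\sum_{X\in\mathcal T}\ex(X)+2t-k(|\mathcal T|-1).$$
Merging the parts of $\mathcal T$ cannot increase our sum, so $2t\le k(|\mathcal T|-1)$. Now Theorem \ref{GS} applies to $G/\cP$.

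(c) Splitting $X$ into $X\setminus Y$ and singletons cannot increase our sum, so $\ex(X\setminus Y)\le\ex(X)$. This says that
\begin{equation}\label{eq:split}
2e(Y)+2e(Y,X\setminus Y)\ge k|Y|.
\end{equation}
Adding up the degrees of the vertices in $Y$ gives
\begin{equation}\label{eq:degrees}
2e(Y)+e(Y,X\setminus Y)+e(Y,V\setminus X)\le\Delta|Y|.
\end{equation}
Subtracting \eqref{eq:split} from twice \eqref{eq:degrees}, we get $2e(Y)+2e(Y,V\setminus X)\le(2\Delta-k)|Y|\le(\Delta-1)|Y|$.
\end{proof}

The second lemma lets us color the inside of each large part last.

\begin{lemma}\label{inside}
Let $G$, $k$ and $\cP$ be as in Lemma \ref{partition}, let $K\ge\max\{\chi'(G),k+1\}$ be an integer, and let $X$ be a large part. Suppose that the vertices of $X$ and the edges of $\partial(X)$ have been given $|X|+|\partial(X)|$ distinct colors from $[K]$. Then the edges of $G[X]$ can be colored from $[K]$ so that, for each $v\in X$, the vertex $v$ and the edges of $G$ at $v$ all have distinct colors.
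\end{lemma}

\begin{proof}
Form a multigraph $Q$ from $G[X]$ by adding a new vertex $z$ and two kinds of edges. For each edge of $\partial(X)$, add an edge from $z$ to its end in $X$. For each $v\in X$, add one more edge $zv$. So the edges at $z$ correspond to the elements of $\partial(X)\cup X$.

Each vertex of $X$ has degree at most $\Delta+1\le k$ in $Q$. By Lemma \ref{partition}(a), the degree of $z$ is $|\partial(X)|+|X|<k$. Hence $K\ge\Delta(Q)+1$.

Let $T\subseteq V(Q)$ have odd size. If $z\notin T$, then $2e_Q(T)\le K(|T|-1)$, because $G[T]$ is $K$-edge-colorable. If $z\in T$, then $Y=T\setminus\{z\}$ has even size, and Lemma \ref{partition}(c) gives
$$2e_Q(T)=2e(Y)+2e(Y,V\setminus X)+2|Y|\le(\Delta+1)|Y|\le K(|T|-1).$$
By Theorem \ref{GS}, $Q$ has a $K$-edge-coloring. The edges at $z$ have distinct colors. We may therefore permute the colors so that each edge at $z$ has the color given to the corresponding element of $\partial(X)\cup X$. The resulting coloring of the edges of $G[X]$ is as required.
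\end{proof}

We are now ready for the reduction.

\begin{theorem}\label{reduction}
Theorem \ref{reduced} implies Theorem \ref{general}.
\end{theorem}

\begin{proof}
Write $\Delta=\Delta(G)$ and $\mu=\mu(G)$, and set
$$\sigma=\left\lceil\frac{\mu}{d+2}\right\rceil,\qquad k=\Delta+\sigma,\qquad K=\max\{\chi'(G),k+3d\}.$$
We must find a total coloring of $G$ with colors from $[K]$. Let $\cP$ be the partition from Lemma \ref{partition}. List the vertices of each part $X$ as $v_1,\ldots,v_{|X|}$, in non-increasing order of the number of edges of $\partial(X)$ at them. Then $v_j$ has at most $|\partial(X)|/j$ neighbors outside $X$. Call $v_j$ \emph{early} if $j\le d$, and \emph{late} otherwise. In particular, a vertex that forms a part by itself is early. Say that two vertices \emph{conflict} if they are adjacent or lie in the same part.

\medskip
\noindent\textbf{Step 1: Color the early vertices.}

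A vertex that forms a part by itself conflicts with at most $\Delta<k$ vertices. A vertex in a large part $X$ conflicts with at most $|X|-1+|\partial(X)|<k$ vertices, by Lemma \ref{partition}(a). So we can greedily color the early vertices from $[k]$, giving conflicting vertices different colors.

\medskip
\noindent\textbf{Step 2: Color the edges between parts.}

For $X\in\cP$, let $F(X)$ be the set of colors on the early vertices of $X$. Then $F(X)\subseteq[k]$ and $|F(X)|\le d$. By Lemma \ref{partition}(b), we may apply Theorem \ref{reduced} to $G/\cP$. This colors the edges between parts from $[k+3d]\subseteq[K]$. For every part $X$, the edges of $\partial(X)$ and the early vertices of $X$ now all have distinct colors.

\medskip
\noindent\textbf{Step 3: Color the late vertices.}

We take the parts one at a time, and color the late vertices of each part in the listed order. When we reach a late vertex $v_j$ of $X$, we must avoid the colors on $\partial(X)$, the colors of $v_1,\ldots,v_{j-1}$, and the colors already given to neighbors of $v_j$ outside $X$. The part $X$ is large, so Lemma \ref{partition}(a) and the choice of $\sigma$ give
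$$|\partial(X)|<k-\sigma|X|<(\mu-\sigma)|X|\le(d+1)\sigma|X|.$$
Hence the number of colors to avoid is at most
\begin{align*}
|\partial(X)|+(j-1)+\frac{|\partial(X)|}{j}
&<k-\sigma|X|+(j-1)+\frac{(d+1)\sigma|X|}{j}\\
&=k+d-(j-d-1)\left(\frac{\sigma|X|}{j}-1\right)\\
&\le k+d,
\end{align*}
where the last line uses $d+1\le j\le|X|$ and $\sigma\ge1$. As $k+d\le K$, some color in $[K]$ is available for $v_j$.

\medskip
\noindent\textbf{Step 4: Color the edges inside the parts.}

All vertices are now colored, and adjacent vertices have different colors. For every part $X$, the elements of $X\cup\partial(X)$ have distinct colors. Apply Lemma \ref{inside} to each large part. Afterwards every vertex $v$ and the edges at $v$ have distinct colors. This holds by Lemma \ref{inside} if $v$ lies in a large part, and by Step 2 otherwise. So we have a total coloring of $G$ with colors from $[K]$.
\end{proof}

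\section{An edge-coloring lemma}

Let $G$ be a multigraph. Let $p$ be a function, defined on a set $D(p)\subseteq V(G)$, that assigns to each $v\in D(p)$ an edge $p(v)$ incident with $v$. We say that $v$ \emph{holds} $p(v)$, and we write $E(p)$ for the set of held edges. An edge may be held by both of its ends. An edge of $E(p)$ \emph{loads} its end $w$ if $w$ does not hold it. We call $p$ a \emph{reserve} if every vertex is loaded by at most two edges. The empty function is a reserve.

\begin{lemma}\label{three}
If $p$ is a reserve, then the multigraph formed by $E(p)$ is $3$-edge-colorable.
\end{lemma}

\begin{proof}
Each vertex holds at most one edge and is loaded by at most two, so the maximum degree is at most three. Each edge is held by one of its ends, so no component has more edges than vertices. Hence each component has at most one cycle, where two parallel edges count as a cycle. Color this cycle, if there is one, with three colors. The other edges of the component can then be added one at a time, each as a pendant edge. Each is adjacent to at most two colored edges when it is added, and so it can be colored.
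\end{proof}

The next lemma is the heart of the proof. The bound of two on the loads is the same before and after the exchange, so one reserve can serve any number of color classes.

\begin{lemma}\label{exchange}
Let $p$ be a reserve in a multigraph $G$, let $M$ be a matching of $G$ disjoint from $E(p)$, and let $S\subseteq V(G)\setminus D(p)$. Then there are a reserve $p'$ and a matching $M'$ such that:
\begin{enumerate}[(a)]
\item $M'$ is disjoint from $E(p')$, and $M'\cup E(p')=M\cup E(p)$;
\item $M'$ saturates no vertex of $S$;
\item $D(p')\subseteq D(p)\cup(S\cap V(M))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex \emph{full} if it is loaded by two edges of $E(p)$. If $w$ is full, each of these two edges is held by its other end. Let $C(w)$ be the set of these other ends. A vertex holds at most one edge, so $|C(w)|=2$, and the sets $C(w)$ for different full vertices $w$ are disjoint. They are also disjoint from $S$, since no vertex of $S$ holds an edge.

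Partition $V(G)\setminus S$ into \emph{cells} as follows. For each edge of $M$ with no end in $S$, its two ends form a cell. Every other vertex of $V(G)\setminus S$ forms a cell by itself. Choose a sequence $N_1,\ldots,N_m$ of distinct cells, as long as possible, such that
\begin{equation}\label{eq:order}
C(w)\cap(N_1\cup\cdots\cup N_{j-1})\ne\emptyset\quad\text{for all $j\in[m]$ and all full $w\in N_j$.}
\end{equation}
Call these cells \emph{listed}.

\begin{claim}\label{singletons}
Every cell of size one is listed.
\end{claim}

\begin{proofc}
Suppose there are $q$ unlisted cells, and let $W$ be their union. No unlisted cell can be appended to the sequence. So each unlisted cell contains a full vertex $w$ with $C(w)\subseteq W$. This gives $q$ disjoint subsets of $W$ of size two, and hence $|W|\ge2q$. As cells have size at most two, every unlisted cell has size exactly two.
\end{proofc}

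For each $j\in[m]$ and each full $w\in N_j$, use \eqref{eq:order} to choose a vertex $y(w)\in C(w)$ in one of $N_1,\ldots,N_{j-1}$. The edge $p(y(w))$ joins $y(w)$ to $w$ and loads $w$. In particular, it is held only by $y(w)$.

\begin{claim}\label{AB}
There are sets $A,B\subseteq V(G)\setminus S$ such that:
\begin{enumerate}[(1)]
\item $B$ is the set of all full vertices outside $A\cup S$ that are joined to a vertex of $A\cup S$ by an edge of $M$;
\item every vertex of $B$ lies in a listed cell, and $A=\{y(w):w\in B\}$.
\end{enumerate}
\end{claim}

\begin{proofc}
Start with $A=B=\emptyset$, and treat the listed cells in the order $N_m,N_{m-1},\ldots,N_1$. When treating $N_j$, consider each full vertex $w\in N_j\setminus A$ that is joined to a vertex of $A\cup S$ by an edge of $M$. Add $w$ to $B$, and add $y(w)$ to $A$. The final sets satisfy (2).

While $N_j$ is treated, only vertices of $N_1\cup\cdots\cup N_{j-1}$ are added to $A$. So $A\cap N_j$ never changes once we reach $N_j$. Also, an edge of $M$ at a vertex of $N_j$ has its other end in $N_j\cup S$. It follows that a vertex of a listed cell belongs to $B$ exactly when it meets the description in (1), with respect to the final set $A$.

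It remains to see that every vertex $w$ meeting this description lies in a listed cell. Let $u\in A\cup S$ be joined to $w$ by an edge of $M$. If $u\in S$, then $\{w\}$ is a cell, and it is listed by Claim \ref{singletons}. If $u\in A$, then $\{u,w\}$ is a cell, and it is listed because every vertex of $A$ lies in a listed cell.
\end{proofc}

Let $M^-$ be the set of edges of $M$ with an end in $A\cup S$, and let
$$M^+=\{p(y):y\in A\},\qquad M'=(M\setminus M^-)\cup M^+.$$
The sets $A$ and $B$ are disjoint, and $w\mapsto y(w)$ is a bijection from $B$ to $A$, since the sets $C(w)$ are disjoint. So $M^+$ is a matching that saturates exactly $A\cup B$. By Claim \ref{AB}(1), every edge of $M$ at a vertex of $A\cup B$ is in $M^-$. Hence $M'$ is a matching. Neither $M\setminus M^-$ nor $M^+$ saturates a vertex of $S$, so (b) holds.

Define $p'$ as follows. A vertex of $A\cup S$ holds its edge of $M$ if it has one, and otherwise holds nothing. Every other vertex holds what it held under $p$. Since $A\subseteq D(p)$, (c) holds. The edges that are given up are those of $M^+$, and each of them was held only by its end in $A$. The newly held edges are those of $M^-$. Thus
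$$E(p')=(E(p)\setminus M^+)\cup M^-,$$
which gives (a).

Finally we check that $p'$ is a reserve. Each edge of $E(p)\setminus M^+$ has the same holders as before, so it loads the same vertex as before, if any. A vertex $w$ is incident with at most one edge of $M^-$. This edge loads $w$ only if $w\notin A\cup S$ and its other end is in $A\cup S$. If such a vertex $w$ was not full, then it is now loaded by at most two edges. If it was full, then $w\in B$ by Claim \ref{AB}(1). In that case the edge $p(y(w))$ has moved to $M'$ and no longer loads $w$, so again $w$ is loaded by at most two edges.
\end{proof}

\section{Proof of Theorem \ref{reduced}}

We now prove Theorem \ref{reduced}. By Theorem \ref{reduction}, this also completes the proofs of Theorems \ref{main} and \ref{general}.

\begin{proof}[Proof of Theorem \ref{reduced}]
Let $M_1,\ldots,M_k$ be the color classes of a $k$-edge-coloring of $G$, and let $p_1,\ldots,p_d$ be empty reserves. A vertex $v$ will use $p_r$ to get rid of the $r$th smallest color in $F(v)$. For $i\in[k]$ and $0\le r\le d$, let
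$$S_{i,r}=\{v\in V(G): i\in F(v)\text{ and }|F(v)\cap[i]|\le r\}.$$
Thus $S_{i,0}=\emptyset$ and $S_{i,d}=\{v:i\in F(v)\}$.

We carry out one step for each pair $(i,r)\in[k]\times[d]$, in lexicographic order. In step $(i,r)$ we apply Lemma \ref{exchange} to $p_r$, $M_i$ and $S_{i,r}$, and replace $p_r$ and $M_i$ by the reserve and matching that it provides. We show by induction that the lemma applies, and that the following hold after step $(i,r)$.
\begin{enumerate}[(C1)]
\item The sets $M_1,\ldots,M_k,E(p_1),\ldots,E(p_d)$ are disjoint, and their union is $E(G)$.
\item $M_i$ saturates no vertex of $S_{i,r}$.
\item Every $v\in D(p_r)$ satisfies $|F(v)\cap[i]|\ge r$.
\end{enumerate}

Consider the moment just before step $(i,r)$. Condition (C1) holds, so $M_i$ is disjoint from $E(p_r)$. If $i=1$, then $p_r$ is empty. If $i>1$, then $p_r$ has not changed since step $(i-1,r)$, so every $v\in D(p_r)$ has $|F(v)\cap[i-1]|\ge r$ by (C3). On the other hand, every $v\in S_{i,r}$ has $|F(v)\cap[i-1]|\le r-1$. Hence $S_{i,r}\cap D(p_r)=\emptyset$, and Lemma \ref{exchange} applies.

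Parts (a) and (b) of the lemma give (C1) and (C2). For (C3), let $v$ be a vertex that enters $D(p_r)$ in this step. By part (c), $v$ lies in $S_{i,r}$ and was saturated by $M_i$ just before the step. Then $v\notin S_{i,r-1}$. This is trivial for $r=1$, and follows from (C2) for step $(i,r-1)$ otherwise. So $|F(v)\cap[i]|=r$, and (C3) holds.

The matching $M_i$ does not change after step $(i,d)$. So at the end it saturates no vertex $v$ with $i\in F(v)$, and we give its edges color $i$. By Lemma \ref{three}, for each $r\in[d]$ we can properly color $E(p_r)$ with the colors $k+3r-2$, $k+3r-1$ and $k+3r$. These colors lie in no set $F(v)$. By (C1), this is the required edge-coloring of $G$.
\end{proof}

The term $3d$ in Theorem \ref{reduced} cannot be lowered below $2d$. To see this, take $k\ge2d$ parallel edges whose two ends have disjoint forbidden sets of size $d$. When $d=1$, only Step 2 in the proof of Theorem \ref{reduction} needs more than $\max\{\chi'(G),k+1\}$ colors. So a proof of Theorem \ref{reduced} with $k+2$ colors for $d=1$ would settle the Total Coloring Conjecture for $\mu(G)=2$ as well.

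\end{document}
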